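\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\LT}[2]{L^{#1}(0,T;#2)}
\newcommand{\HT}[1]{H^1(0,T;#1)}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
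\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{A short proof of well-posedness for a sixth-order Cahn--Hilliard equation, with an application to optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Colli, Gilardi, Signori and Sprekels proved that a sixth-order Cahn--Hilliard equation with a controlled mass source is globally well posed for a class of regular potentials, which may grow exponentially. We give a short proof of their theorem under weaker assumptions. Existence follows from one energy estimate, because the mean value of the chemical potential grows at most linearly with the energy. Uniqueness follows from one linear estimate, because the equation is a perturbation of $\dt-\Delta^3$ by a map that is Lipschitz continuous on bounded subsets of $H^2$. The same linear estimate gives continuous dependence, differentiability with respect to the control, and the first-order optimality conditions.

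\medskip\noindent
\textbf{Key words:} sixth-order Cahn--Hilliard equation, mass source, well-posedness, semilinear parabolic equation, optimal control.

\medskip\noindent
\textbf{AMS (MOS) Subject Classification:} 35K35, 35K58, 49J20, 49K20.
\end{abstract}

\section{Introduction}

Cahn--Hilliard equations of sixth order model phase separation when the free energy depends on the curvature of the interfaces. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be bounded, connected, open and smooth, let $T>0$, and put $Q:=\Omega\times(0,T)$. In \cite{CGSS}, Colli, Gilardi, Signori and Sprekels consider the system
\begin{alignat}{2}
&\dt\phi-\Delta\mu=u-\sigma\phi &&\quad\text{in }Q,\label{I1}\\
&\mu=-\Delta w+(f'(\phi)+\nu)w &&\quad\text{in }Q,\\
&w=-\Delta\phi+f(\phi) &&\quad\text{in }Q,\\
&\dn\phi=\dn\mu=\dn w=0 &&\quad\text{on }\partial\Omega\times(0,T),\\
&\phi(0)=\phi_0 &&\quad\text{in }\Omega.\label{I5}
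\end{alignat}
Here $\sigma$ and $\nu$ are constants, $u$ is a mass source, and $f=F'$ for a potential such as $F(s)=\frac14(s^2-1)^2$. The chemical potential $\mu$ is the first variation of
\begin{equation}\label{energy}
\cE(\phi):=\frac12\iO|{-\Delta\phi}+f(\phi)|^2+\nu\iO\Bigl(\frac12|\nabla\phi|^2+F(\phi)\Bigr).
\end{equation}
This is a phase-field Willmore energy if $\nu=0$, and the functionalized Cahn--Hilliard energy if $\nu<0$. Flows of such energies that conserve mass are studied in \cite{CL,SW}. When a source is present, the energy balance reads
\[
\ddt\cE(\phi)+\iO|\nabla\mu|^2=\iO(u-\sigma\phi)\mu .
\]
The difficulty is that the dissipation does not control the mean value $\overline\mu$ of $\mu$.

The main theorem of \cite{CGSS} (Theorem~2.2 there) states that \eqref{I1}--\eqref{I5} has a unique global solution, with a bound that is uniform over bounded sets of sources. It is the basis for the study of the control problem
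\begin{equation}\label{cost}
\text{minimize}\quad
\cJ(u,\phi):=\frac{\alpha_1}2\int_Q|\phi-\phi_Q|^2+\frac{\alpha_2}2\iO|\phi(T)-\phi_\Omega|^2+\frac{\alpha_3}2\int_Q|u|^2
\end{equation}
subject to \eqref{I1}--\eqref{I5} and to pointwise bounds on $u$. The existence proof in \cite{CGSS} consists of six a priori estimates. It reaches $\overline\mu$ through a preliminary estimate in the dual of $H^1(\Omega)$, which uses the sign of $f'''$ and an inequality of Miranville--Zelik type. Continuous dependence takes three more estimates, and the linearized system, the Taylor remainder and the adjoint system are each estimated separately.

We replace these arguments by two observations.
\begin{enumerate}
\item One integration of the growth condition imposed in \cite{CGSS} gives $|f'|\le c(1+|f|)$. Hence $|\overline\mu|$ is bounded by an affine function of $\cE(\phi)$, and Gronwall's lemma applies directly to the energy balance.
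\item Since $H^2(\Omega)$ is an algebra, $\mu=\Delta^2\phi+R(\phi)$ with a map $R$ that is $C^1$ from $H^2$ into $L^2$. Hence the nonlinear terms need not be estimated one at a time. A single inequality for $\dt-\Delta^3$ (Lemma~\ref{linear}) covers differences of solutions, the linearized system, the remainder and the adjoint system.
\end{enumerate}
We recover in this way every theorem of \cite{CGSS}, without using any result of that paper. The sign condition on $f'''$ is not needed, and $u$ may be taken in $\LT2{H^1(\Omega)^*}$.

The closest later work is \cite{CGSS2}, where the same authors couple the equation to a Brinkman flow; see \cite{Bag,CGSS3} for the corresponding velocity control. The inequality $|f'|\le c(1+|f|)$ already appears in \cite{CGSS2}, as a consequence of the hypothesis $|sf'(s)|\le c(1+|f(s)|)$ made there. That hypothesis forces polynomial growth, so it does not cover the theorem of \cite{CGSS}. The point of the first observation is that the weaker inequality suffices and holds for all the potentials of \cite{CGSS}.

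The techniques themselves are known. Controlling $\overline\mu$ through a growth condition is a familiar device for fourth-order equations with sources, see \cite{GL}. Coercivity of \eqref{energy} is obtained as usual by expanding the square, compare \cite{CL,SW}. The splitting is the semilinear point of view of \cite{Henry}, and Lemma~\ref{linear} is the classical estimate for variational parabolic equations \cite{LM}.

Section~\ref{S2} contains the assumptions and the statements on the state system, which are proved in Section~\ref{S3}. Section~\ref{S4} treats the control problem.

\section{Notation, assumptions and results}\label{S2}

Let
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=\{v\in H^2(\Omega):\dn v=0\},\quad Z:=\{v\in W:\Delta v\in W\},
\]
so that $Z\emb W\emb V\emb H\emb V^*\emb W^*$. We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $H$, and $\dual\cdot\cdot$ for the pairings that extend the latter. The mean value of $v$ is $\overline v:=\dual v1/|\Omega|$.

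The operator $A:=-\Delta:W\to H$ is extended to a map $H\to W^*$ by $\dual{Az}v:=(z,Av)$. If $z\in V$, then $Az\in V^*$ and $\dual{Az}v=\iO\nabla z\cdot\nabla v$. Let $(e_j)_{j\ge1}$ be an orthonormal basis of $H$ with $Ae_j=a_je_j$ and $e_1$ constant. We equip $Z,W,V,V^*,W^*$ with the norms
\[
\Bigl(\sum\nolimits_j(1+a_j)^s\dual v{e_j}^2\Bigr)^{1/2},\qquad s=4,\ 2,\ 1,\ -1,\ -2,\ \text{respectively}.
\]
By elliptic regularity these are equivalent to the usual norms; on $Z$, the usual norm is that of $H^4(\Omega)$. The projections $P_n$ onto $V_n:=\operatorname{span}\{e_1,\dots,e_n\}$ commute with $A$. In each of the above spaces they have norm one and converge strongly to the identity.

The assumptions on the structure are
\begin{align}
&\sigma,\nu\in\R,\qquad F\in C^4(\R),\qquad f:=F',\label{H0}\\
&f'\ge-\lambda\ \text{ for some }\lambda\ge0,\qquad \lim_{|s|\to\infty}f(s)/s=+\infty,\label{H1}\\
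&|f'(s)|\le C_f\,(1+|f(s)|)\ \text{ for some $C_f>0$ and all }s\in\R.\label{H2}
\end{align}

\begin{remark}\label{compare}
In \cite{CGSS} it is assumed that $\sigma>0$, $F\in C^4(\R)$ and $f(s)=\beta(s)-\lambda s$, where $\lambda\ge0$ and
\[
\beta'\ge0,\quad \beta(0)=\beta''(0)=0,\quad \beta'''\ge0,\quad
\lim_{|s|\to\infty}\frac{\beta'(s)}{|s|}=+\infty,\quad |\beta''|\le C_\beta(\beta'+1).
\]
These conditions imply ours. Indeed, $f'\ge-\lambda$ and $f'(s)\to+\infty$ as $|s|\to\infty$, which gives \eqref{H1}. In particular, $|s|\le c(1+|f(s)|)$. Integrating the last condition, we find
\[
|f'(s)-f'(0)|\le C_\beta\Bigl|\int_0^s(\beta'+1)\Bigr|=C_\beta\,|f(s)+(\lambda+1)s|\le c\,(1+|f(s)|),
\]
which gives \eqref{H2}. The potentials of \cite{CGSS2} also satisfy \eqref{H0}--\eqref{H2}. The example $f(s)=\sinh s-2s$ is admitted in \cite{CGSS} but not in \cite{CGSS2}.
\end{remark}

For the data we assume, with some $M>0$, that
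\begin{equation}\label{data}
\phi_0\in W,\qquad u\in\cU:=\LT2{V^*},\qquad \norm{\phi_0}_W+\norm u_{\cU}\le M.
\end{equation}
This includes the bounded subsets of $L^\infty(Q)$ considered in \cite{CGSS}. As in that paper, a \emph{solution} is a triplet with
\begin{equation}\label{reg}
\phi\in\HT{V^*}\cap\LT\infty W,\qquad\mu\in\LT2V,\qquad w\in\LT2W
\end{equation}
such that $\phi(0)=\phi_0$ and, a.e.\ in $(0,T)$,
\begin{align}
&\dt\phi+A\mu+\sigma\phi=u\quad\text{in }V^*,\label{E1}\\
&\mu=Aw+(f'(\phi)+\nu)w,\label{E2}\\
&w=A\phi+f(\phi).\label{E3}
\end{align}
The letter $c$, and the constants $K_i$ below, depend only on $\Omega$, $T$, $\sigma$, $\nu$, $F$ and $M$. The value of $c$ may change at each occurrence.

\begin{theorem}\label{main}
Under \eqref{H0}--\eqref{data} there is exactly one solution, and
\begin{equation}\label{stab}
\norm\phi_{\HT{V^*}\cap\LT\infty W\cap\LT2Z}+\norm\mu_{\LT2V}+\norm w_{\LT2W}\le K_1.
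\end{equation}
\end{theorem}

\begin{theorem}\label{dep}
Assume \eqref{H0}--\eqref{H2}. Let $(\phi_0,u_i)$, $i=1,2$, satisfy \eqref{data}, and let $(\phi_i,\mu_i,w_i)$ be the corresponding solutions. Then
\begin{multline}\label{contdep}
\norm{\phi_1-\phi_2}_{C^0([0,T];V)\cap\LT2{H^4(\Omega)}}+\norm{\mu_1-\mu_2}_{\LT2H}+\norm{w_1-w_2}_{\LT2W}\\
\le K_2\norm{u_1-u_2}_{\LT2{W^*}}.
\end{multline}
\end{theorem}

By Remark~\ref{compare}, these statements contain Theorems~2.2 and~2.4 of \cite{CGSS}. The latter has the stronger norm of $\LT2{V^*}$ on the right-hand side.

We end the section with the tools that we use. Since $d\le3$, we have $W\emb C^0(\overline\Omega)\cap W^{1,4}(\Omega)$. Poincar\'e's inequality gives $\norm{v-\overline v}_V\le c\norm{\nabla v}$ for $v\in V$. H\"older's inequality for series gives
\begin{equation}\label{interp}
\norm v_W\le\norm v_V^{2/3}\norm v_Z^{1/3}\quad\text{for }v\in Z.
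\end{equation}
If $X\emb X_0\emb X^*$ is a Hilbert triplet, then $\HT{X^*}\cap\LT2X\emb C^0([0,T];X_0)$. Moreover, the $X_0$ inner product of two elements of this space is absolutely continuous and obeys the product rule \cite[Ch.~III, Lemma~1.2]{Temam}. We use this for $(W,H,W^*)$, and also for $(Z,V,W^*)$. The latter is a Hilbert triplet because $B:=I+A$ maps $Z$ isometrically onto $W$ and $(z,v)_V=\dual z{Bv}$. Thus
\begin{equation}\label{Y}
\begin{gathered}
\cY:=\HT{W^*}\cap\LT2Z\emb C^0([0,T];V),\\
\ddt\norm\psi_V^2=2\dual{\dt\psi}{B\psi}\quad\text{for }\psi\in\cY.
\end{gathered}
\end{equation}
Finally, the embedding $\cY\emb\LT2W$ is compact by the Aubin--Lions lemma \cite[Cor.~4]{Simon}, since $Z\emb W$ is compact.

\section{The state system}\label{S3}

We first write the problem as a semilinear equation. For $v\in W$, set
\[
R(v):=Af(v)+(f'(v)+\nu)(Av+f(v)),\qquad \Phi(v):=AR(v)+\sigma v.
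\]

\begin{lemma}\label{smooth}
The maps $f:W\to W$, $R:W\to H$ and $\Phi:W\to W^*$ are of class $C^1$. They and their derivatives are bounded on bounded sets. In particular, the three maps are Lipschitz continuous on bounded sets.
\end{lemma}

\begin{proof}
For $v,z\in W$ and $g\in C^2(\R)$ we have $\dn(vz)=\dn g(v)=0$ and
\begin{align*}
\partial_{ij}(vz)&=z\,\partial_{ij}v+\partial_iv\,\partial_jz+\partial_jv\,\partial_iz+v\,\partial_{ij}z,\\
\partial_{ij}g(v)&=g'(v)\,\partial_{ij}v+g''(v)\,\partial_iv\,\partial_jv.
\end{align*}
Since $W\emb C^0(\overline\Omega)\cap W^{1,4}(\Omega)$, it follows that $\norm{vz}_W\le c\norm v_W\norm z_W$. It also follows that $g:W\to W$ is continuous and bounded on bounded sets. This applies to $g=f$ and to $g=f'$. The identity
\[
f(v+z)-f(v)=z\int_0^1f'(v+sz)\,ds
\]
then shows that $f:W\to W$ is $C^1$, with derivative $z\mapsto f'(v)z$. Likewise, $f':W\to C^0(\overline\Omega)$ is $C^1$, with derivative $z\mapsto f''(v)z$. Both derivatives are bounded on bounded sets. The maps $R$ and $\Phi$ are built from these two maps, bounded linear operators, and the bounded product $C^0(\overline\Omega)\times H\to H$.
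\end{proof}

\begin{proposition}\label{reform}
Let $\phi\in\LT\infty W$, and define $w$ by \eqref{E3}. Then $w\in\LT2W$ if and only if $\phi\in\LT2Z$. In that case
\begin{equation}\label{split}
Aw+(f'(\phi)+\nu)w=A^2\phi+R(\phi).
\end{equation}
Consequently, the first component of every solution lies in $\cY$ and satisfies
\begin{equation}\label{semi}
\dt\phi+A^3\phi+\Phi(\phi)=u\quad\text{in $W^*$, a.e.\ in }(0,T).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{smooth}, $w-A\phi=f(\phi)\in\LT\infty W$. This proves the equivalence, and the rest is substitution.
\end{proof}

\subsection{Existence}\label{exist}

The growth of the potential enters only through the following lemma, which holds for either sign of $\nu$.

\begin{lemma}\label{coercive}
There is a constant $C_0$ such that $E:=\cE+C_0$ satisfies, for all $v\in W$,
\begin{align}
&1+\norm v^2+\norm{Av}^2+\norm{f(v)}^2\le4E(v),\label{coer}\\
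&\iO\bigl|(f'(v)+\nu)(Av+f(v))\bigr|\le c\,E(v).\label{meanbound}
\end{align}
\end{lemma}

\begin{proof}
Since $(Av,f(v))=\iO f'(v)|\nabla v|^2$, expanding the square in \eqref{energy} gives
\[
\cE(v)=\frac12\norm{Av}^2+\iO\Bigl(f'(v)+\frac\nu2\Bigr)|\nabla v|^2+\iO\Bigl(\frac12f(v)^2+\nu F(v)\Bigr).
\]
With $\kappa:=\lambda+|\nu|/2$, the middle term is at least $-\kappa(Av,v)\ge-\frac14\norm{Av}^2-\kappa^2\norm v^2$. So \eqref{coer} follows if $\frac14f(s)^2+\nu F(s)-(\kappa^2+\frac14)s^2$ is bounded from below.

By \eqref{H1}, $s=o(|f(s)|)$ as $|s|\to\infty$. As $f(s)+\lambda s$ is nondecreasing, we also have
\[
|F(s)-F(0)|\le|s|\,\bigl(|f(0)|+|f(s)|+2\lambda|s|\bigr).
\]
Hence both $s^2$ and $F(s)$ are $o(f(s)^2)$, and \eqref{coer} is proved. By \eqref{H2}, the integral in \eqref{meanbound} is at most $c(1+\norm{f(v)})(\norm{Av}+\norm{f(v)})$, so \eqref{meanbound} follows from \eqref{coer}.
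\end{proof}

\step{The discrete problem}
We seek a $V_n$-valued function $\phi_n$ such that
\begin{equation}\label{gal}
\dt\phi_n+A\mu_n+\sigma\phi_n=P_nu,\qquad \mu_n:=A^2\phi_n+P_nR(\phi_n),\qquad\phi_n(0)=P_n\phi_0.
\end{equation}
This is an ordinary differential equation with a $C^1$ vector field and an $L^2$ forcing term. It has a maximal locally absolutely continuous solution on an interval $J\subset[0,T]$, and $J=[0,T]$ if this solution is bounded. We put $w_n:=A\phi_n+f(\phi_n)$, which takes values in $W$. By \eqref{split},
\begin{equation}\label{mun}
(\mu_n,v)=\bigl(w_n,\,Av+(f'(\phi_n)+\nu)v\bigr)\quad\text{for all }v\in V_n.
\end{equation}

\step{The mean values}
Constant functions belong to $V_n$. Thus \eqref{gal} gives $\dt\overline{\phi_n}+\sigma\overline{\phi_n}=\overline u$ with $\overline{\phi_n}(0)=\overline{\phi_0}$, whence $|\overline{\phi_n}|\le c$. Therefore $m:=\overline u-\sigma\overline{\phi_n}$ satisfies $\norm m_{L^1(J)}\le c$. Taking $v=1$ in \eqref{mun} and using \eqref{meanbound}, we get
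\begin{equation}\label{mubar}
|\overline{\mu_n}|\le c\,E(\phi_n).
\end{equation}

\step{The a priori estimate}
By the chain rule, the right-hand side of \eqref{mun} with $v=\dt\phi_n$ equals $\ddt E(\phi_n)$. We test the first equation in \eqref{gal} by $\mu_n$, and use the Poincar\'e and Young inequalities together with \eqref{coer} and \eqref{mubar}:
\begin{align*}
\ddt E(\phi_n)+\norm{\nabla\mu_n}^2
&=\dual{u-\sigma\phi_n}{\mu_n-\overline{\mu_n}}+|\Omega|\,m\,\overline{\mu_n}\\
&\le\frac12\norm{\nabla\mu_n}^2+c\norm u_{V^*}^2+c\,(1+|m|)\,E(\phi_n).
\end{align*}
We have $E(P_n\phi_0)\le c$, because $\norm{P_n\phi_0}_W\le M$. Gronwall's lemma gives
\[
\sup_JE(\phi_n)+\int_J\norm{\nabla\mu_n}^2\le c.
\]
By \eqref{coer}, $\phi_n$ is bounded in $W$, so $J=[0,T]$. By \eqref{mubar}, $\mu_n$ is bounded in $\LT2V$. The first two equations in \eqref{gal}, with Lemma~\ref{smooth}, then bound $\dt\phi_n$ in $\LT2{V^*}$ and $A^2\phi_n$ in $\LT2H$. Altogether,
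\begin{equation}\label{bounds}
\norm{\phi_n}_{\HT{V^*}\cap\LT\infty W\cap\LT2Z}+\norm{\mu_n}_{\LT2V}\le c.
\end{equation}

\step{Passage to the limit}
Along a subsequence, $(\phi_n,\mu_n)$ converges weakly star in these spaces to a pair $(\phi,\mu)$ that obeys the same bound. By compactness, $\phi_n\to\phi$ strongly in $\LT2W$. Since $R$ is Lipschitz continuous on bounded sets, $P_nR(\phi_n)\to R(\phi)$ in $\LT2H$. All the other terms in \eqref{gal} are linear. We obtain \eqref{E1}, $\mu=A^2\phi+R(\phi)$ and $\phi(0)=\phi_0$.

Define $w$ by \eqref{E3}. Then $\norm w_{\LT2W}\le c$ by Lemma~\ref{smooth}, and \eqref{E2} holds by \eqref{split}. So $(\phi,\mu,w)$ is a solution and satisfies \eqref{stab}.\qed

\subsection{Uniqueness and continuous dependence}

\begin{lemma}\label{linear}
Let $k\ge0$, $g\in L^2(0,T)$ and $\psi\in\cY$ satisfy
\[
\norm{\dt\psi+A^3\psi}_{W^*}\le k\norm\psi_W+g\quad\text{a.e.\ in }(0,T).
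\]
Then $\norm\psi_\cY\le C\bigl(\norm{\psi(0)}_V+\norm g_{L^2(0,T)}\bigr)$, where $C$ depends only on $k$ and $T$.
\end{lemma}

\begin{proof}
The operator $B^3-A^3=I+3A+3A^2$ maps $W$ into $W^*$ with norm at most $3$. Hence $\zeta:=\dt\psi+B^3\psi$ satisfies $\norm\zeta_{W^*}\le(k+3)\norm\psi_W+g$. We pair $\zeta$ with $B\psi$. By \eqref{Y}, \eqref{interp} and Young's inequality,
\begin{align*}
\frac12\ddt\norm\psi_V^2+\norm\psi_Z^2
&\le(k+3)\norm\psi_V^{2/3}\norm\psi_Z^{4/3}+g\norm\psi_Z\\
&\le\frac12\norm\psi_Z^2+3(k+3)^3\norm\psi_V^2+g^2.
\end{align*}
Gronwall's lemma bounds $\psi$ in $\LT2Z$. Then $\dt\psi=\zeta-B^3\psi$ is bounded in $\LT2{W^*}$.
\end{proof}

Let $(\phi_i,\mu_i,w_i)$, $i=1,2$, be any solutions with sources $u_i$ and the same initial datum. By \eqref{reg}, $\phi_1$ and $\phi_2$ take their values in a ball of $W$. Let $k$ be a Lipschitz constant of $\Phi$ on this ball. By Proposition~\ref{reform}, $\psi:=\phi_1-\phi_2$ belongs to $\cY$ and
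\[
\norm{\dt\psi+A^3\psi}_{W^*}\le k\norm\psi_W+\norm{u_1-u_2}_{W^*}.
\]
Lemma~\ref{linear} yields
\begin{equation}\label{lip}
\norm{\phi_1-\phi_2}_\cY\le C\norm{u_1-u_2}_{\LT2{W^*}}.
\end{equation}
If $u_1=u_2$, then $\phi_1=\phi_2$, and \eqref{E3} and \eqref{E2} give $w_1=w_2$ and $\mu_1=\mu_2$. This completes the proof of Theorem~\ref{main}.

Both solutions therefore satisfy \eqref{stab}, so we may take the ball of radius $K_1$, and $C\le c$ in \eqref{lip}. Moreover,
\[
\mu_1-\mu_2=A^2\psi+R(\phi_1)-R(\phi_2),\qquad w_1-w_2=A\psi+f(\phi_1)-f(\phi_2).
\]
Thus \eqref{contdep} follows from \eqref{lip}, \eqref{Y} and Lemma~\ref{smooth}. This proves Theorem~\ref{dep}.\qed

\section{The control problem}\label{S4}

We keep \eqref{H0}--\eqref{H2}, fix $\phi_0\in W$, and let $\cS:\cU\to\cY$ map $u$ to the first component of the solution. As in \cite{CGSS}, we assume in \eqref{cost} that $\alpha_1,\alpha_2,\alpha_3\ge0$, $\phi_Q\in L^2(Q)$ and $\phi_\Omega\in V$. The admissible controls form the set
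\[
\Uad:=\{u\in L^\infty(Q):\ u_{\min}\le u\le u_{\max}\text{ a.e.\ in }Q\},
\]
where $u_{\min}\le u_{\max}$ are given in $L^\infty(Q)$. The constant $M$ is always taken so large that \eqref{data} holds for the controls under consideration. The three theorems below contain Theorems 4.1, 4.5, 4.6, 4.8 and 4.9 of \cite{CGSS}.

\subsection{Existence of an optimal control}

\begin{theorem}
The functional $u\mapsto\cJ(u,\cS(u))$ attains its minimum on $\Uad$.
\end{theorem}

\begin{proof}
The set $\Uad$ is nonempty, bounded, closed and convex in $L^2(Q)$. So some minimizing sequence $(u_n)$ converges weakly in $L^2(Q)$ to a control $u^*\in\Uad$. The corresponding states satisfy \eqref{bounds} by Theorem~\ref{main}. The passage to the limit in Section~\ref{exist}, now without $P_n$, shows that a subsequence of $(\cS(u_n))$ converges weakly in $\cY$ to $\cS(u^*)$. By \eqref{Y}, the convex functional $\cJ$ is continuous on $L^2(Q)\times\cY$. It is therefore weakly lower semicontinuous, and $u^*$ is a minimizer.
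\end{proof}

\subsection{The control-to-state operator}

\begin{lemma}\label{solve}
Let $K\in\LT\infty{\cL(W,W^*)}$, $h\in\LT2{W^*}$ and $\psi_0\in V$. There is exactly one $\psi\in\cY$ with
\[
\dt\psi+A^3\psi+K\psi=h,\qquad\psi(0)=\psi_0.
\]
It satisfies $\norm\psi_\cY\le C(\norm{\psi_0}_V+\norm h_{\LT2{W^*}})$, where $C$ depends only on $T$ and on a bound for $K$.
\end{lemma}

\begin{proof}
Lemma~\ref{linear} gives the estimate and hence uniqueness. It gives the same bound for the $V_n$-valued solutions of the linear ordinary differential equations
\[
\dt\psi_n+A^3\psi_n+P_nK\psi_n=P_nh,\qquad\psi_n(0)=P_n\psi_0.
\]
A subsequence converges weakly in $\cY$ and strongly in $\LT2W$, and its limit is a solution.
\end{proof}

Let $u\in\cU$, with solution $(\phi,\mu,w)$, and set $K:=\Phi'(\phi)=AR'(\phi)+\sigma I$. By Lemma~\ref{smooth} and \eqref{stab}, $K$ is bounded by $c$ in $\LT\infty{\cL(W,W^*)}$. Differentiating $R$, we find that
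\begin{equation}\label{Rprime}
A^2z+R'(\phi)z=(A+f'(\phi)+\nu)(A+f'(\phi))z+f''(\phi)wz\quad\text{for }z\in Z.
\end{equation}
The linearized system asks for $\psi\in\HT{W^*}\cap\LT2W$, $\eta\in\LT2H$ and $\omega\in\LT2W$ such that
\begin{equation}\label{lin}
\begin{gathered}
\dt\psi+A\eta+\sigma\psi=h,\qquad\psi(0)=0,\\
\eta=A\omega+(f'(\phi)+\nu)\omega+f''(\phi)w\psi,\qquad\omega=A\psi+f'(\phi)\psi.
\end{gathered}
\end{equation}

\begin{theorem}\label{frechet}
For every $h\in\LT2{W^*}$, system \eqref{lin} has a unique solution, and
\[
\norm\psi_\cY+\norm\eta_{\LT2H}+\norm\omega_{\LT2W}\le K_3\norm h_{\LT2{W^*}}.
\]
The map $\cS:\cU\to\cY$ is Fr\'echet differentiable at every $u\in\cU$, and $D\cS(u)h=\psi$ for $h\in\cU$.
\end{theorem}

\begin{proof}
Recall that $f'(\phi)\in\LT\infty W$ and that $W$ is an algebra. By the last equation in \eqref{lin}, the condition $\omega\in\LT2W$ therefore amounts to $\psi\in\LT2Z$. By \eqref{Rprime}, the system then reduces to $\eta=A^2\psi+R'(\phi)\psi$ and
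\[
\dt\psi+A^3\psi+K\psi=h,\qquad\psi(0)=0.
\]
The first assertion now follows from Lemmas~\ref{solve} and~\ref{smooth}.

Let $\norm h_\cU\le1$, and put $y:=\cS(u+h)-\cS(u)$ and $z:=y-\psi$. By \eqref{semi},
\[
\dt z+A^3z+Kz=-\int_0^1\bigl(\Phi'(\phi+sy)-\Phi'(\phi)\bigr)y\,ds,\qquad z(0)=0.
\]
Set $\varepsilon_h:=\int_0^1\norm{\Phi'(\phi+sy)-\Phi'(\phi)}_{\cL(W,W^*)}\,ds$. By \eqref{interp}, \eqref{Y} and \eqref{lip}, we have $\norm y_{\LT6W}\le c\norm y_\cY\le c\norm h_\cU$. Lemma~\ref{solve} and H\"older's inequality give
\[
\norm z_\cY\le c\norm{\varepsilon_h}_{L^3(0,T)}\norm y_{\LT6W}\le c\norm{\varepsilon_h}_{L^3(0,T)}\norm h_\cU.
\]
Every sequence of increments tending to $0$ in $\cU$ has a subsequence along which $y(t)\to0$ in $W$ for a.e.\ $t$. Along it, $\varepsilon_h\to0$ a.e., since $\Phi'$ is continuous. Also $\varepsilon_h\le c$, by \eqref{stab} and Lemma~\ref{smooth}. By dominated convergence, $\norm{\varepsilon_h}_{L^3(0,T)}\to0$ as $h\to0$. Hence $\norm z_\cY=o(\norm h_\cU)$.
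\end{proof}

\subsection{Necessary conditions for optimality}

Let $u^*\in\Uad$, and let $\phi$, $w$ and $K$ now refer to the control $u^*$. Put
\[
\rho_1:=\alpha_1(\phi-\phi_Q)\in L^2(Q),\qquad\rho_2:=\alpha_2(\phi(T)-\phi_\Omega)\in V.
\]
The adjoint system asks for $p\in\cY$, $q\in\LT2W$ and $r\in\LT2H$ such that
\begin{equation}\label{adj}
\begin{gathered}
-\dt p+Ar+f'(\phi)r+f''(\phi)wq+\sigma p=\rho_1,\qquad p(T)=\rho_2,\\
q=Ap,\qquad r=Aq+(f'(\phi)+\nu)q.
\end{gathered}
\end{equation}
This is the regularity class of \cite{CGSS}, because $p,Ap\in\LT2W$ means $p\in\LT2Z$.

\begin{theorem}
System \eqref{adj} has a unique solution. If $u^*$ is optimal, or only locally optimal with respect to the norm of $L^\infty(Q)$, then
\begin{equation}\label{VI}
\int_Q(\alpha_3u^*+p)(u-u^*)\ge0\quad\text{for all }u\in\Uad.
\end{equation}
If $\alpha_3>0$, this says that $u^*$ is the $L^2(Q)$ projection of $-p/\alpha_3$ onto $\Uad$.
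\end{theorem}

\begin{proof}
Define $K^*\in\LT\infty{\cL(W,W^*)}$ by $\dual{K^*z}v:=\dual{Kv}z$. Let $p,v\in Z$, and define $q$ and $r$ as in \eqref{adj}. By \eqref{Rprime},
\begin{align*}
\dual{A^3p+K^*p}v&=(A^2v+R'(\phi)v,q)+\sigma(p,v)\\
&=(r,Av+f'(\phi)v)+(f''(\phi)wq+\sigma p,v).
\end{align*}
As $Z$ is dense in $W$, system \eqref{adj} is equivalent to
\[
-\dt p+A^3p+K^*p=\rho_1,\qquad p(T)=\rho_2,
\]
together with the definitions of $q$ and $r$. After reversing time, Lemma~\ref{solve} gives existence and uniqueness.

Let $u\in\Uad$, $h:=u-u^*$ and $\psi:=D\cS(u^*)h$. The equations for $\psi$ and $p$ give $\ddt(\psi,p)=(h,p)-(\rho_1,\psi)$. Hence
\[
\int_Q\rho_1\psi+\iO\rho_2\,\psi(T)=\int_Qhp.
\]
By Theorem~\ref{frechet} and the chain rule, the left-hand side of \eqref{VI} is therefore the derivative of $s\mapsto\cJ(u^*+sh,\cS(u^*+sh))$ at $s=0$. This derivative is nonnegative by local optimality, since $u^*+sh\in\Uad$ for $0\le s\le1$.
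\end{proof}

\end{document}
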